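\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Limiting absorption principle in Krein spaces]{Optimal regularity conditions for the\\ limiting absorption principle in Krein spaces}
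\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a selfadjoint operator on a Krein space, $W_t=\e^{\ii tA}$ a $C_0$-group, and $J$ an interval of positive type on which a Mourre estimate holds. We show that the resolvent of $H$ has boundary values on $J$, as forms on the Besov spaces of order $(\frac12,1)$, provided that $H$ is of class $\cC^{1,1}(A)$ and
\[
\int_0^1\sup_{|t|\le\ve}\|W_t^*W_t-1\|\,\frac{d\ve}{\ve}<\infty .
\]
The space need not be Hilbertizable. The Dini condition is sharp: for each modulus of continuity violating it, we give an example in which the limiting absorption principle fails even on smooth vectors. We also find the optimal weights and the optimal regularity of $H$ when $W_t^*W_t$ is only norm continuous, and when nothing is assumed about it.
\end{abstract}
\maketitle

\section{Introduction}

Mourre \cite{M} discovered that the local positivity of a commutator $[H,\ii A]$ controls the resolvent $R(z)=(H-z)^{-1}$ up to the real axis. For two selfadjoint operators on a Hilbert space, the optimal form of this result is known. Georgescu, G\'erard and H\"afner \cite{GGH} carried the method over to Krein spaces, with Klein-Gordon equations in view, under noticeably stronger hypotheses. In this paper we find the optimal hypotheses in the Krein space setting. We first recall the earlier results, then describe ours.

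\subsection{Positive commutators in Hilbert spaces}
Let $H,A$ be selfadjoint on a Hilbert space and assume a strict Mourre estimate near a compact interval $J$. If $H$ is regular enough with respect to $A$, then
\begin{equation}\label{e:weights}
\sup_{z\in J\pm\ii]0,\nu]}\|\jap{\epsilon A}^{-s}R(z)\jap{\epsilon A}^{-s}\|<\infty
\end{equation}
for $s>1/2$ and $\epsilon,\nu>0$, see \cite{M,PSS}. Amrein, Boutet de Monvel and Georgescu \cite[Ch.~7]{ABG} showed that the class $\cC^{1,1}(A)$ suffices if $H$ has a spectral gap, and that the weights may be replaced by the Besov space $\cH_{1/2,1}$. Both are optimal on the Besov scales. The H\"older-Zygmund regularity of the boundary values was determined in \cite{BGS}. The gap assumption was removed by Sahbani \cite{S} under slightly more regularity, and recently by Kruse \cite{K} in general. Non-selfadjoint conjugate operators appear in \cite{GGM}, where the finer estimates require $A$ to be maximal symmetric.

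\subsection{Positive commutators in Krein spaces}
On a Krein space $(\cH,\bk{\cdot}{\cdot})$ the conjugate operator is the generator of a $C_0$-group $W_t=\e^{\ii tA}$, which need not preserve the form. A second regularity question therefore arises, about the size of
\begin{equation}\label{e:omega}
\omega_A(\ve):=\sup_{|t|\le\ve}\|W_t^*W_t-1\|,\qquad 0<\ve\le1 .
\end{equation}
Here and below adjoints refer to $\bk{\cdot}{\cdot}$. The main result of \cite{GGH}, Thm.~7.9, gives \eqref{e:weights} for $s>1/2$ and small $\epsilon,\nu$ under the following conditions:
\begin{itemize}
\item[1)] $H$ has a smooth functional calculus near $J$, the form is positive there, and a Mourre estimate holds;
\item[2)] $H$ is of class $C^\alpha(A)$ for some $\alpha>3/2$;
\item[3)] the Krein structure is of class $C^1(A)$, i.e. $\omega_A(\ve)=O(\ve)$;
\item[4)] $\cH$ is Hilbertizable.
\end{itemize}
It is applied to Klein-Gordon equations in \cite{GGH,GGH2}, and we know of no later improvement. The authors note that $\alpha>1$ would be the natural condition and that 4) is imposed by their proof \cite[Remarks 7.5, 7.11]{GGH}.

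\subsection{Results}
We drop 4) and replace 1) by two inequalities (P) and (M), which follow from it and involve no functional calculus. Say that the limiting absorption principle of order $s$ holds if $R(z)$ has weakly continuous boundary values as a form on $\cH_{s,1}(A^*)\times\cH_{s,1}(A)$. Our main result, Thm.~\ref{th:main}, is summarized in the following table.
\[
\begin{array}{l|l|l}
\text{Krein structure}&\text{class of }H&\text{order}\\ \hline
\rule{0pt}{3ex}\int_0^1\omega_A(\ve)\,d\ve/\ve<\infty&\cC^{1,1}(A)&s=1/2\\[1mm]
\omega_A(\ve)\to0\text{ as }\ve\to0&C^\alpha(A)\text{ for some }\alpha>1&\text{every }s>1/2\\[1mm]
\text{no assumption}&C^\alpha(A)\text{ for all }\alpha<2&\text{some }s<1
\end{array}
\]
Each of the first two lines contains \cite[Thm.~7.9]{GGH}. The first also contains the optimal Hilbert space theorem, for which $\omega_A=0$, and it comes with the full H\"older-Zygmund regularity of the boundary values (Thm.~\ref{th:zyg}).

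Thm.~\ref{th:counter} shows that the table cannot be improved. In the second line neither the class of $H$ nor the order may be replaced by that of the first line, whatever non-Dini bound is prescribed for $\omega_A$. In the third line neither $\alpha<2$ nor $s<1$ may be fixed in advance. The counterexamples live on Hilbert spaces, so the obstruction comes from the lack of symmetry of $A$.

\subsection{Method}
The proof in \cite{GGH} is based on energy estimates. We return to differential inequalities, with the regularization of \cite{ABG,BGS}, and as in \cite{K} we apply them to the Cayley transform of $H$; see \cite{ABC,FRT} for earlier work on unitary operators.

In that method one needs the bound $\|G_\ve u\|\le C\ve^{-1/2}$ for a regularized resolvent $G_\ve$. It is usually obtained from a first order differential inequality for $\bk{u}{G_\ve u}$, which requires $u$ to be regular for both $A$ and $A^*$. Under the Dini condition the two scales have no reason to coincide. The main new point is a second order argument. The function $\bk{u}{W_tG_\ve u}$ is almost holomorphic in $\ve-\ii t$, and its real part is almost affine in $t$. This real part is thus almost affine in $\ve$, hence bounded.

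\subsection{Plan of the paper}
Sect.~\ref{s:groups} contains the material on $C_0$-groups. In Sect.~\ref{s:mourre} we state the positivity assumptions and construct the regularized resolvents. The two key estimates are proved in Sect.~\ref{s:growth}, and the main theorem in Sect.~\ref{s:bv}. Sect.~\ref{s:counter} contains the counterexamples.

\section{$C_0$-groups on $K$-spaces}\label{s:groups}

In this section we fix the framework and describe a regularization procedure.

\subsection{Notations}
Following \cite{GGH}, a \emph{$K$-space} is a Banach space $\cH$ with a continuous hermitian form $\bk{\cdot}{\cdot}$, linear in the second argument, such that each continuous linear form equals $\bk{u}{\cdot}$ for a unique $u$. Krein spaces are the Hilbertizable $K$-spaces. A $K$-space is reflexive, and $\|S^*\|\asymp\|S\|$ for $S\in B(\cH)$. We denote by $c,C$ positive constants which may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

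In Sects.~\ref{s:groups}--\ref{s:bv}, $\cH$ is a $K$-space, $W_t=\e^{\ii tA}$ is a $C_0$-group on $\cH$, and $H$ is a selfadjoint operator on $\cH$ with $\rho(H)\ne\emptyset$.

\subsection{Regular vectors and operators}
For $S\in B(\cH)$ set $S(t)=W_{-t}SW_t$. We write $S\in C^\alpha(A)$ if this function is strongly of H\"older class $C^\alpha$. If $S\in C^1(A)$, then $S$ preserves $\Dom A$ and the derivative at $0$ is $S'=[S,\ii A]$. Set
\[
\omega_n(u,\ve)=\sup_{|t|\le\ve}\|(1-W_t)^nu\|,\qquad
\omega_n(S,\ve)=\sup_{|t|\le\ve}\Big\|\sum_{j=0}^n(-1)^j\binom njS(jt)\Big\| .
\]
For $0<s<n$ and $1\le p\le\infty$, the Besov space $\cH_{s,p}(A)$ is defined by the norm
\[
\|u\|_{s,p}=\|u\|+\|\ve^{-s}\omega_n(u,\ve)\|_{L^p(]0,1],d\ve/\ve)},
\]
and the class $\cC^{s,p}(A)\subset B(\cH)$ is defined in the same way. We use the following standard facts \cite[Chs.~3, 5]{ABG}.
\begin{itemize}
\item These spaces do not depend on $n>s$. We have $\cH_{s,1}\subset\cH_{s,\infty}\subset\cH_{s',1}$ for $s'<s$, and similarly for operators.
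\item $C^\alpha(A)\subset\cC^{\alpha,\infty}(A)$, with equality if $\alpha$ is not an integer.
\item The classes of operators are algebras, stable under inversion.
\item If $S\in\cC^{1,1}(A)$, then $t\mapsto S(t)$ is of class $C^1$ in norm.
\end{itemize}
The operator $H$ is said to belong to one of these classes if $R(z)$ does for some, hence all, $z\in\rho(H)$. If $H\in C^1(A)$, the commutator $H'=[H,\ii A]$ is the continuous form on $\Dom H$ given, for any $z\in\rho(H)$, by
\begin{equation}\label{e:comm}
\bk{f}{H'g}=-\bk{(H-\bar z)f}{R(z)'(H-z)g}.
\end{equation}

By reflexivity, $\e^{\ii tA^*}=W_{-t}^*$ is also a $C_0$-group.

\begin{lemma}\label{l:sym}
We have $\omega_{A^*}\asymp\omega_A$. The operator $H$ belongs to the same classes with respect to $A$ and to $A^*$, and the two commutators have the same real part.
\end{lemma}

\begin{proof}
The first claim follows from $W_{-t}W_{-t}^*=(W_t^*W_t)^{-1}$. The others follow from $\e^{-\ii tA^*}R(z)\e^{\ii tA^*}=(W_{-t}R(\bar z)W_t)^*$ and \eqref{e:comm}.
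\end{proof}

\subsection{Regularization}
Fix an integer $n\ge2$; the value $n=2$ suffices except in Thm.~\ref{th:zyg}. Choose $k\in C_0^\infty(]-1,1[)$ such that $\int pk\,dt=p(-\ii)$ for all polynomials $p$ of degree $<n$. For $0<\ve\le1$ set
\[
u_\ve=\int W_{-\ve t}u\,k(t)\,dt,\qquad S_\ve=\int S(\ve t)k(t)\,dt,\qquad S_0=S .
\]
These are smooth functions of $\ve>0$, with $u_\ve\in\Dom A$ and $S_\ve\in C^1(A)$.

\begin{lemma}\label{l:reg}
We have
\begin{gather*}
\|u_\ve-u\|+\ve\|\partial_\ve u_\ve\|+\ve\|Au_\ve\|\le C\omega_1(u,\ve),\\
\ve\|(\partial_\ve+A)u_\ve\|\le C\omega_n(u,\ve),\qquad
\ve\|\partial_\ve S_\ve-[S_\ve,A]\|\le C\omega_n(S,\ve).
\end{gather*}
If $S\in\cC^{1,1}(A)$, then $S_\ve=S-\ii\ve S'+o(\ve)$ in norm.
\end{lemma}

\begin{proof}
Replacing $k$ by $-(tk)'$ in the definitions produces $\ve\partial_\ve u_\ve$ and $\ve\partial_\ve S_\ve$. Replacing it by $-\ii k'$ produces $\ve Au_\ve$ and $-\ve[S_\ve,A]$. Both kernels have integral zero and $\int k=1$, which gives the first line. Their sum $-((t+\ii)k)'$ is orthogonal to the polynomials of degree $<n$. By Whitney's theorem \cite{W}, the uniform distance of a continuous function on $[-1,1]$ to these polynomials is at most $C_n$ times the supremum of its $n$-th differences. Applying this to $\bk{v}{W_{-\ve t}u}$ and $\bk{v}{S(\ve t)u}$ gives the second line. The last claim follows from $\int tk\,dt=-\ii$.
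\end{proof}

\section{Positive commutators}\label{s:mourre}

In this section and the next we assume $H\in\cC^{1,1}(A)$ and fix a compact interval $J\subset\R$.

\subsection{Assumptions}
We assume that for all $\lambda\in J$ and $f\in\Dom H$:
\begin{align}
\bk{f}{f}&\ge c\|f\|^2-C\|(H-\lambda)f\|^2,\tag{P}\\
\Re\bk{f}{H'f}&\ge c\|f\|^2-C\|(H-\lambda)f\|^2.\tag{M}
\end{align}
Condition (P) says that the spectrum in $J$ is of positive type in the sense of Langer, Markus and Matsaev \cite{LMM}, and (M) is the Mourre estimate. Let us check that they follow from the hypotheses of \cite[Thm.~7.9]{GGH}. There $\beta(H)$ is the set of real points near which $\|R(z)\|$ is bounded, for non-real $z$, by a power of $|\Im z|^{-1}$.

\begin{lemma}\label{l:ggh}
Let $\varphi\in C_0^\infty(\beta(H))$ be real and equal to $1$ near $J$. Assume that $\varphi(H)\Pi=\varphi(H)$ for a positive projection $\Pi$, and that $\varphi(H)(\Re H')\varphi(H)\ge a\varphi(H)^2$ with $a>0$. Then {\rm(P)} and {\rm(M)} hold.
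\end{lemma}

\begin{proof}
Let $g=\varphi(H)f$ and let $\tilde\varphi$ be an almost analytic extension of $\varphi$, supported close to the real axis. The Helffer-Sj\"ostrand formula for $\varphi(H)$ and for $\varphi(\lambda)=1$ gives
\[
f-g=\frac1\pi\int_\C\frac{\bar\partial\tilde\varphi(z)}{\lambda-z}\,R(z)(H-\lambda)f\,d^2z .
\]
Together with $(H-\lambda)(f-g)=(1-\varphi(H))(H-\lambda)f$, this bounds the graph norm of $f-g$ by $C\|(H-\lambda)f\|$. Now $g\in\Pi\cH$, and the range of a positive projection is a Hilbert subspace \cite[Subsect.~3.3]{GGH}. Hence $\bk gg\ge c\|g\|^2$ and $\Re\bk{g}{H'g}\ge ac\|g\|^2$. Both forms are continuous on $\Dom H$, and the lemma follows.
\end{proof}

\subsection{The Cayley transform}
The set $\rho(H)$ is open and invariant under conjugation. After replacing $H$ by $aH+b$ with $a>0$ and $b\in\R$, we may assume $\pm\ii\in\rho(H)$. Set
\[
U=(H+\ii)R(\ii)=1+2\ii R(\ii),\qquad\zeta(z)=\frac{z-\ii}{z+\ii}.
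\]
Then $U^*=U^{-1}$, $U$ has the same regularity as $H$, and
\begin{equation}\label{e:cayley}
1-\zeta(z)U=\frac{2\ii}{z+\ii}(H-z)R(\ii).
\end{equation}
For $|\xi|=1$ we write $T=1-\xi U$, leaving $\xi$ implicit. We have
\begin{equation}\label{e:unit}
T^*=-\bar\xi U^*T,\qquad 2\Re\bk{y}{Ty}=\bk{Ty}{Ty}.
\end{equation}

\begin{lemma}\label{l:arc}
There is a closed arc $\Gamma$ of the unit circle, containing $\zeta(J)$ in its interior, such that for $\xi\in\Gamma$ and $y\in\cH$:
\begin{align}
\bk yy&\ge c\|y\|^2-C\|Ty\|^2,\label{e:P}\\
\Re\bk{y}{\ii\xi U'y}&\ge c\|y\|^2-C\|Ty\|^2.\label{e:M}
\end{align}
\end{lemma}

\begin{proof}
These inequalities are stable under small changes of $\xi$, so we may take $\xi=\zeta(\lambda)$ with $\lambda\in J$. Let $f=R(\ii)y$. Then $\|(H-\lambda)f\|\asymp\|Ty\|$ by \eqref{e:cayley}, and $y=(\lambda-\ii)f+(H-\lambda)f$. Thus (P) gives \eqref{e:P}. By \eqref{e:comm},
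\[
\bk{y}{\ii\xi U'y}=2\bk{\bar\xi R(-\ii)y}{H'f}=2\bk{f}{H'f}+2\bk{\bar\xi R(-\ii)Ty}{H'f}.
\]
The last term is $O(\|Ty\|\|y\|)$, so (M) gives \eqref{e:M}.
\end{proof}

All estimates below are uniform in $\xi\in\Gamma$.

\subsection{Regularized resolvents}

\begin{lemma}\label{l:G}
There is $\ve_0\in\,]0,1/2]$ with the following properties. Let $\ve,\mu\in[0,\ve_0]$ with $d:=\ve+\mu>0$, let $\zeta=(1-\mu)\xi$, and set $L=1-\zeta U_\ve$. Then
\begin{gather}
\Re\bk{y}{Ly}\ge cd\|y\|^2-C\|Ly\|^2,\label{e:quad}\\
\|Ly\|\asymp\|L^*y\|\asymp\|Ty\|+d\|y\|.\label{e:equiv}
\end{gather}
The inverse $G_\ve(\zeta)=L^{-1}$ exists and has norm at most $C/d$. Moreover, let $G^{(1)},G^{(2)}$ be two operators of the form $G_\ve(\zeta)$ or $G_\ve(\zeta)^*$, with the same $\xi$ and with parameters $d_1\ge d_2/2$. Then
\begin{equation}\label{e:compare}
\|G^{(1)}u\|\le C\|G^{(2)}u\|,\qquad u\in\cH .
\end{equation}
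\end{lemma}

\begin{proof}
By Lemma \ref{l:reg}, $L=\mu+(1-\mu)(T+\ii\ve\xi U'+o(\ve))$. For small $\ve_0$, \eqref{e:unit}--\eqref{e:M} give $\Re\bk y{Ly}\ge cd\|y\|^2-C\|Ty\|^2$. Let $L^\#$ be $L$ or $L^*$. Since $\|L-T\|\le Cd$ and $\|T^*y\|\asymp\|Ty\|$, we have
\[
\|L^\#y\|+d\|y\|\asymp\|Ty\|+d\|y\| .
\]
Decreasing $\ve_0$ we obtain \eqref{e:quad}, for $L^*$ as well as for $L$. It implies $d\|y\|^2\le C\|y\|\|L^\#y\|$, and \eqref{e:equiv} follows. Since $L$ and $L^*$ are bounded from below, $L$ is invertible.

Let $L^{(j)}$ be the inverse of $G^{(j)}$. By \eqref{e:equiv}, $\|L^{(2)*}G^{(1)*}\|\le C$. Taking adjoints we get $\|G^{(1)}L^{(2)}\|\le C$, which is \eqref{e:compare}.
\end{proof}

Set $E_\ve=\partial_\ve U_\ve-[U_\ve,A]$. For $\ve>0$ the operator $G=G_\ve(\zeta)$ is of class $C^1(A)$, with $[G,A]=\zeta G[U_\ve,A]G$. Therefore
\begin{equation}\label{e:dG}
\partial_\ve G=[G,A]+\zeta GE_\ve G,\qquad\|E_\ve\|\le C\ve^{-1}\omega_n(U,\ve).
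\end{equation}

\section{Growth of the resolvent on regular vectors}\label{s:growth}

In this section we estimate the operators
\[
Q_\ve:=G_0((1-\ve)\xi)=(1-(1-\ve)\xi U)^{-1},\qquad 0<\ve\le\ve_0,
\]
on vectors which are regular for $A$, but possibly not for $A^*$. Note that $Q_\ve$ does not depend on $A$.

\subsection{A second order inequality}

\begin{proposition}\label{p:key}
For $u\in\cH_{1/2,1}(A)$ we have
\[
\|Q_\ve u\|\le C\ve^{-1/2}\exp\Big(C\int_\ve^1\omega_A(t)\frac{dt}t\Big)\|u\|_{1/2,1}.
\]
\end{proposition}

\begin{proof}
Let $\|u\|_{1/2,1}=1$ and $N(\ve)=1+\ve\|Q_\ve u\|^2$. Choose a smooth function $\chi$ equal to $1$ on $[0,\ve_0/2]$ and to $0$ on $[3\ve_0/4,\infty[$. For $0<\ve\le\ve_0$ set
\[
a=\chi(\ve)u_\ve,\qquad L=1-\xi U_\ve,\qquad G=L^{-1},\qquad w=Ga .
\]
Lemma \ref{l:reg} gives $\|a-u\|\le C\ve^{1/2}$. Hence, by Lemma \ref{l:G},
\begin{equation}\label{e:N}
1+\ve\|w\|^2\asymp N(\ve),\qquad N(\ve)\asymp N(\sigma)\ \text{ if }\sigma\le\ve\le2\sigma .
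\end{equation}
In particular $\|w\|\le C\ve^{-1/2}N$ and $\|w\|^2\le C\ve^{-1}N$. The errors will be measured by
\[
h(\ve)=\frac{\omega_A(\ve)}\ve+\frac{\omega_2(U,\ve)}{\ve^2}+\frac{1+\|\partial_\ve a\|+\|Aa\|}{\ve^{1/2}} .
\]
The integral over $]0,\ve_0]$ of the last two terms is bounded by a constant, by Lemma \ref{l:reg} and because $U\in\cC^{1,1}(A)$. We study the $C^1$ function
\[
F(\ve,t)=\bk{a}{W_tw},\qquad f=\Re F,
\]
extended by $0$ to $\ve>\ve_0$, in the region $|t|\le\ve$. In this region
\begin{equation}\label{e:TW}
TW_t=W_t(L+D_t),\qquad D_t:=\xi(U_\ve-U(t)),\qquad\|D_t\|\le C\ve .
\end{equation}

\emph{Step 1: $F$ is almost holomorphic.} By \eqref{e:dG} we have $(\partial_\ve+A)w=Gr$, where $r=(\partial_\ve+A)a+\xi E_\ve w$. Thus
\[
(\partial_\ve-\ii\partial_t)F=\bk{\partial_\ve a}{W_tw}+\bk{a}{y},\qquad y=W_tGr .
\]
From \eqref{e:TW} and $\|G\|\le C/\ve$ we get $\|Ty\|+\ve\|y\|\le C\|r\|$. Then \eqref{e:equiv} gives $|\bk ay|=|\bk{w}{L^*y}|\le C\|w\|\|r\|$. Since $\omega_n\le C\omega_2$, we conclude that
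\begin{equation}\label{e:CR}
|(\partial_\ve-\ii\partial_t)F(\ve,t)|\le Ch(\ve)N(\ve).
\end{equation}

\emph{Step 2: $f$ is almost affine in $t$.} We apply \eqref{e:unit} to the vector $W_tw$ and use \eqref{e:TW}:
\[
2\Re\bk{W_tw}{W_ta}=\bk{W_t(a+D_tw)}{W_t(a+D_tw)}-2\Re\bk{W_tw}{W_tD_tw}.
\]
Removing the operators $W_t$ from the right hand side changes it by $O(\omega_A(\ve)N)$. After this, removing $D_tw$ from its first term changes it by $O(\ve^{1/2}N)$. The left hand side differs from $2f(\ve,t)$ by $O(\ve\|Aa\|\|w\|)$. Therefore
\[
f(\ve,t)=\tfrac12\bk aa-\Re\bk{w}{D_tw}+O(\ve hN).
\]
Since $\|D_t+D_{-t}-2D_0\|\le C\omega_2(U,\ve)$, we obtain
\begin{equation}\label{e:affine}
|f(\ve,t)+f(\ve,-t)-2f(\ve,0)|\le C\ve h(\ve)N(\ve).
\end{equation}

\emph{Step 3: integration against a test function.} Let $0<\sigma\le\ve_0/2$. Fix non-negative functions $\rho\in C_0^\infty(]-1,1[)$ and $\rho_1\in C_0^\infty(]1,2[)$ of integral $1$, with $\rho$ even. Define $p$ by $p''(\ve)=\sigma^{-1}\rho_1(\ve/\sigma)$ and $p=0$ on $]0,\sigma]$, and set
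\[
\psi(\ve,t)=p(\ve)\,\ve^{-1}\rho(t/\ve).
\]
This function is supported in $\{\ve\ge\sigma,\ |t|\le\ve\}$. We have $|p^{(j)}(\ve)|\le C\ve^{1-j}$ for $j\le2$. Hence, uniformly in $\sigma$,
\[
\int|\nabla\psi|\,dt\le C,\qquad\int|\Delta\psi|\,dt\le C/\ve,\qquad\int\Delta\psi\,dt=p''(\ve).
\]
Write $\Delta=(\partial_\ve-\ii\partial_t)(\partial_\ve+\ii\partial_t)$ and integrate by parts once. There is no boundary term, since $F=0$ for $\ve\geq3\ve_0/4$. By \eqref{e:CR},
\[
\Big|\iint f\,\Delta\psi\,dt\,d\ve\Big|\le C\int_\sigma^{\ve_0}hN\,d\ve .
\]
As $\Delta\psi$ is even in $t$, \eqref{e:affine} allows us to replace $f(\ve,t)$ by $f(\ve,0)$ in this inequality. This yields
\[
\int f(\ve,0)p''(\ve)\,d\ve\le C\int_\sigma^{\ve_0}hN\,d\ve .
\]
On the support of $p''$ we have $f(\ve,0)=\Re\bk{Lw}{w}\ge cN(\sigma)-C$, by \eqref{e:quad} and \eqref{e:N}. Thus
\[
N(\sigma)\le C+C\int_\sigma^{\ve_0}h(\ve)N(\ve)\,d\ve .
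\]
This is trivially true for $\ve_0/2\le\sigma\le\ve_0$ too. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Arbitrary groups}
If $\omega_A$ does not tend to zero, Prop.~\ref{p:key} may be weaker than the bound $\|Q_\ve\|\le C/\ve$. The latter can nevertheless always be improved by a power. We use a quantitative virial theorem and an iteration of hole-filling type.

\begin{lemma}\label{l:virial}
For small $\tau>0$ and all $y\in\cH$ we have
\[
\|y\|\le C\tau^{-1}\|Ty\|+C\|(W_\tau-1)y\| .
\]
\end{lemma}

\begin{proof}
From $\xi[U,W_\tau]=[W_\tau,T]$ and \eqref{e:unit} we get $|\bk{y}{[U,W_\tau]y}|\le C\|y\|\|Ty\|$. On the other hand $[U,W_\tau]=(U-U(-\tau))W_\tau=(\tau U'+o(\tau))W_\tau$. Hence
\[
|\bk y{U'y}|\le C\|y\|\big(\tau^{-1}\|Ty\|+\|(W_\tau-1)y\|\big)+o(1)\|y\|^2,
\]
and it remains to use \eqref{e:M}.
\end{proof}

\begin{proposition}\label{p:hole}
There is $\kappa\in\,]0,1/2[$ such that $\|Q_\ve u\|\le C\ve^{\kappa-1}\|u\|_{1/2,1}$ for all $u\in\cH_{1/2,1}(A)$.
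\end{proposition}

\begin{proof}
Assume first that $u\in\Dom A$ and $\|u\|+\|Au\|\le1$. Set $g_\sigma=\sigma Q_\sigma u$ and $m(\sigma)=\bk{g_\sigma}{g_\sigma}$. By \eqref{e:equiv}, $\|g_\sigma\|\le C$ and $\|Tg_\sigma\|\le C\sigma$. Since $[W_\tau,Q_\sigma]=(1-\sigma)\xi Q_\sigma[W_\tau,U]Q_\sigma$, we also have
\[
\|(W_\tau-1)g_\sigma\|\le C\tau+C(\tau/\sigma)\|g_\sigma\|,\qquad0<\tau\le1 .
\]
Let $\ve=\vartheta^2\sigma$ and $\tau=\vartheta\sigma$ with $\vartheta\le1/2$ small, and consider
\[
y=\ve Q_\ve g_\sigma=g_\sigma+\frac{\sigma(1-\ve)}{\sigma-\ve}(g_\ve-g_\sigma).
\]
By \eqref{e:equiv}, $\|Ty\|\le C\ve\|g_\sigma\|$. Lemma \ref{l:virial} then gives
\[
\|g_\sigma\|\le C\vartheta\|g_\sigma\|+C\|g_\sigma-g_\ve\|+C\sigma,
\]
with $C$ independent of $\vartheta$. We fix $\vartheta$ so small that the first term on the right can be absorbed.

The identities $Q_\sigma^*Q_\sigma=(\sigma^2+(1-\sigma)T^*T)^{-1}$ and $g_\sigma-g_\ve=(\sigma-\ve)TQ_\sigma Q_\ve u$ imply
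\[
m(\sigma)-m(\ve)=\frac{\sigma+\ve-\sigma\ve}{\sigma-\ve}\,\bk{g_\sigma-g_\ve}{g_\sigma-g_\ve}.
\]
The fraction lies between $1$ and $2$. Using \eqref{e:P} we get
\[
m(\sigma)-m(\ve)\ge c\|g_\sigma-g_\ve\|^2-C\sigma^2\ge c\|g_\sigma\|^2-C\sigma^2\ge c_0m(\sigma)-C\sigma^2
\]
with $0<c_0<1$. So $m(\vartheta^2\sigma)\le(1-c_0)m(\sigma)+C\sigma^2$. By iteration $m(\sigma)\le C\sigma^{4\kappa}$ for some $\kappa\in\,]0,1/2[$, and \eqref{e:P} gives $\|g_\sigma\|\le C\sigma^{2\kappa}$.

If now $\|u\|_{1/2,1}=1$, write $u=u_\tau+(u-u_\tau)$. By Lemma \ref{l:reg} and the case just treated, $\ve\|Q_\ve u\|\le C(\ve^{2\kappa}\tau^{-1/2}+\tau^{1/2})$. We take $\tau=\ve^{2\kappa}$.
\end{proof}

\section{Boundary values of resolvents}\label{s:bv}

We now deduce the main theorem from the estimates of Sect.~\ref{s:growth}.

\subsection{Limiting absorption principle}

\begin{definition}
We say that ${\rm LAP}(s)$ holds on $J$ if there is $\nu>0$ such that $J\pm\ii]0,\nu]\subset\rho(H)$,
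\begin{equation}\label{e:lap}
|\bk{v}{R(z)u}|\le C\|v\|_{\cH_{s,1}(A^*)}\|u\|_{\cH_{s,1}(A)},\qquad z\in J\pm\ii]0,\nu],
\end{equation}
and, for all such $u,v$ and each sign, $\bk v{R(z)u}$ extends continuously to $J\pm\ii[0,\nu]$.
\end{definition}

\begin{theorem}\label{th:main}
Let $\cH$ be a $K$-space, $A$ the generator of a $C_0$-group on $\cH$, and $H$ a selfadjoint operator with $\rho(H)\neq\emptyset$, of class $\cC^{1,1}(A)$. Assume {\rm(P)} and {\rm(M)} on a compact interval $J$.
\begin{enumerate}
\item If $\int_0^1\omega_A(\ve)\,d\ve/\ve<\infty$, then ${\rm LAP}(1/2)$ holds on $J$.
\item If $\omega_A(\ve)\to0$ as $\ve\to0$ and $H\in C^\alpha(A)$ for some $\alpha>1$, then ${\rm LAP}(s)$ holds on $J$ for all $s>1/2$.
\item If $H\in C^\alpha(A)$ for all $\alpha<2$, then ${\rm LAP}(s)$ holds on $J$ for some $s<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:sym} the hypotheses also hold with $A$ replaced by $A^*$. Since $R(\bar z)=R(z)^*$, it suffices to treat the upper half-plane. We choose $\Gamma$ and $\ve_0$ suitable for both $A$ and $A^*$.

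In each case we have an exponent $s\in[1/2,1[$ such that $U\in\cC^{2s,1}(A)$ and
\begin{equation}\label{e:growth}
\|Q_\ve u\|\le C\ve^{-s}\|u\|_{\cH_{1/2,1}(A)},\qquad
\|Q_\ve v\|\le C\ve^{-s}\|v\|_{\cH_{1/2,1}(A^*)}.
\end{equation}
Indeed, by Prop.~\ref{p:key} we may take $s=1/2$ in case (1), and any $s>1/2$ close to $1/2$ in case (2). In case (3) any $s<1$ close to $1$ will do, by Prop.~\ref{p:hole}. As ${\rm LAP}(s)$ implies ${\rm LAP}(s')$ for $s'>s$, it remains to prove ${\rm LAP}(s)$.

Let $u\in\cH_{s,1}(A)$ and $v\in\cH_{s,1}(A^*)$ have norm at most $1$. We define $v_\ve$ and $\omega_n(v,\ve)$ by means of the group $W_t^*$, whose generator is $-A^*$. On the compact set $Z=\{(1-\mu)\xi:\xi\in\Gamma,\ 0\le\mu\le\ve_0\}$ consider the continuous functions
\[
\Phi_\ve(\zeta)=\bk{v_\ve}{Gu_\ve},\qquad G=G_\ve(\zeta),\qquad 0<\ve\le\ve_0 .
\]
By \eqref{e:dG},
\begin{equation}\label{e:dPhi}
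\partial_\ve\Phi_\ve=\bk{(\partial_\ve-A^*)v_\ve}{Gu_\ve}+\bk{G^*v_\ve}{(\partial_\ve+A)u_\ve}+\zeta\bk{G^*v_\ve}{E_\ve Gu_\ve}.
\end{equation}
From \eqref{e:compare}, \eqref{e:growth} and Lemma \ref{l:reg} we get
\[
\|Gu_\ve\|\le C\|Q_\ve u\|+C\ve^{-1}\|u_\ve-u\|\le C\ve^{-s},
\]
and in the same way $\|G^*v_\ve\|\le C\ve^{-s}$. Therefore
\begin{equation}\label{e:dPhi2}
|\partial_\ve\Phi_\ve(\zeta)|\le C\,\frac{\omega_n(u,\ve)+\omega_n(v,\ve)}{\ve^{1+s}}+C\,\frac{\omega_n(U,\ve)}{\ve^{1+2s}} .
\end{equation}
The integral of the right hand side over $]0,\ve_0]$ is bounded by a constant, and so is $\Phi_{\ve_0}$. Hence $\Phi_\ve$ converges uniformly on $Z$, as $\ve\to0$, to a continuous function $\Phi_0$ with $|\Phi_0|\le C$. For $|\zeta|<1$ we have $\Phi_0(\zeta)=\bk v{(1-\zeta U)^{-1}u}$.

For small $\nu<1$, the map $z\mapsto\zeta(z)$ sends $J+\ii[0,\nu]$ into $Z$. By \eqref{e:cayley} and Lemma \ref{l:G} we have $J+\ii]0,\nu]\subset\rho(H)$, and on this set
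\begin{equation}\label{e:back}
\bk v{R(z)u}=\frac{2\ii}{z^2+1}\Phi_0(\zeta(z))-\frac{\bk vu}{z-\ii}.
\end{equation}
This proves the theorem.
\end{proof}

For small $\epsilon>0$ the weights in \eqref{e:weights} are defined in \cite{GGH} by $\jap{\epsilon A}^{-s}=\int W_{\epsilon t}\,b_s(t)\,dt$, where $b_s$ is the Bessel kernel: $\int\e^{\ii tx}b_s(t)\,dt=(1+x^2)^{-s/2}$.

\begin{corollary}\label{c:weights}
In cases {\rm(1)} and {\rm(2)} of Thm.~\ref{th:main}, the estimate \eqref{e:weights} holds for all $s>1/2$. In case {\rm(3)} it holds for some $s<1$ and all larger $s$.
\end{corollary}

\begin{proof}
For $0<s'<\min(s,1)$ and $|h|\le1$ we have $\int\e^{|t|/2}|b_s(t+h)-b_s(t)|\,dt\le C|h|^{s'}$. So for all these $s'$ the operator $\jap{\epsilon A}^{-s}$ maps $\cH$ boundedly into $\cH_{s',1}(A)$, and its adjoint maps $\cH$ boundedly into $\cH_{s',1}(A^*)$. Now apply \eqref{e:lap} with exponent $s'$.
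\end{proof}

\begin{remark}
By Lemma \ref{l:ggh}, Cor.~\ref{c:weights} contains \cite[Thm.~7.9]{GGH}. In the application to the charged Klein-Gordon equation in \cite[Subsect.~8.10]{GGH}, the electric potential $V$ is such that $\jap x^\alpha V(-\Delta+m^2)^{-1/2}$ is bounded for some $\alpha>3/2$. The restriction $\alpha>3/2$ comes only from that theorem, so the short-range condition $\alpha>1$ now suffices.
\end{remark}

\subsection{Regularity of the boundary values}
A continuous function on $J$ is of H\"older-Zygmund class $\Lambda^\theta$ if, for some integer $j>\theta$, its $j$-th differences of step $h$ are $O(h^\theta)$. The next result extends the corresponding theorems of \cite{BGS,K}.

\begin{theorem}\label{th:zyg}
In case {\rm(1)} of Thm.~\ref{th:main}, assume that $H\in\cC^{1+\theta,\infty}(A)$ for some $\theta>0$. Then the maps $\lambda\mapsto R(\lambda\pm\ii0)$ are of class $\Lambda^\theta$ on $J$, for the norm of sesquilinear forms on $\cH_{1/2+\theta,\infty}(A^*)\times\cH_{1/2+\theta,\infty}(A)$.
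\end{theorem}

\begin{proof}
Take $n>1+\theta$, $s=1/2$, and $u,v$ in the unit balls of these spaces. The right hand side of \eqref{e:dPhi2} is then $O(\ve^{\theta-1})$. We have $\partial_\zeta^jG=j!\,(U_\ve G)^jG$, and $U_\ve$ commutes with $G$. So each derivative of \eqref{e:dPhi} with respect to $\zeta$ costs a factor $C/\ve$.

Let $\Psi_\ve(\lambda)$ be the right hand side of \eqref{e:back} at $z=\lambda\in J$, with $\Phi_0$ replaced by $\Phi_\ve$. Then $|\partial_\ve\partial_\lambda^j\Psi_\ve|\le C_j\ve^{\theta-1-j}$ for all $j\ge0$. Integrating in $\ve$ we get $|\Psi_\ve-\Psi_0|\le C\ve^\theta$, and $|\partial_\lambda^j\Psi_\ve|\le C\ve^{\theta-j}$ for $j>\theta$. The $j$-th differences of $\Psi_0$ of step $h$ are thus $O(\ve^\theta+h^j\ve^{\theta-j})$, and we take $\ve=h$.
\end{proof}

\section{Counterexamples}\label{s:counter}

In this section we show that Thm.~\ref{th:main} is sharp. The Krein structure will be a Hilbert scalar product $(\cdot|\cdot)$, so that (P) is trivial. We call \emph{gauge} a non-decreasing function $\omega:\,]0,1]\to\,]0,1]$ such that $\omega(t)/t$ is non-increasing. Concave moduli of continuity with $\omega(1)\le1$ are gauges, and so is the constant $1$. Any gauge satisfies
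\begin{equation}\label{e:gauge}
\omega(1/r)\min(1,rt)\le\omega(t),\qquad r\ge1,\quad 0<t\le1 .
\end{equation}

\begin{theorem}\label{th:counter}
Let $\omega$ be a gauge with $\int_0^1\omega(t)\,dt/t=\infty$, and let $0<\delta<1/2$. For each of the properties below there are a Hilbert space, a selfadjoint operator $H$ and a bounded $C_0$-group $\e^{\ii tA}$ which have this property and satisfy
\[
\omega_A\le C\omega,\qquad H\in\cC^{1,1}(A),\qquad\|H'-1\|\le1/2 .
\]
\begin{enumerate}
\item $H\in C^\infty(A)$, and \eqref{e:lap} with $s=1/2$ fails whenever $0\in J$. If $\omega=1$, it fails for all $s<1/2+\delta$.
\item There are $u\in\bigcap_j\Dom A^j$ and $v\in\bigcap_j\Dom A^{*j}$ such that $|(v|R(\ii\mu)u)|\to\infty$ as $\mu\downarrow0$. If $\omega=1$, then moreover $H\in C^{1+2\delta}(A)$.
\end{enumerate}
\end{theorem}

Note that (M) holds on every interval in these examples. The rest of the section contains the proof.

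\subsection{A transport operator with two channels}
On $L^2(\R;\C^2)$ let $P=-\ii\,d/dx$, with domain $H^1$. Set
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
e_\pm=\begin{pmatrix}1\\\pm1\end{pmatrix}.
\]
Let $q(r)=\delta\omega(1/r)/r$ for $r\ge1$ and $q(r)=0$ for $0\le r<1$, and put $g(r)=\exp\int_0^rq$. Then $g(r)\to\infty$, and $g(r')/g(r)\le(r'/r)^\delta$ for $r\le r'$. If $\omega=1$, then $g(r)=r^\delta$ for $r\ge1$. For $0<\eta\le1/2$ we define, with domain $H^1$,
\[
L=\Lambda^{-1}(P+\ii B),\qquad\Lambda(x)=1+\eta\sgn(x)\sigma_3,\qquad B(x)=\sgn(x)q(|x|)\sigma_1 .
\]
The equation $Lw=0$ has the unbounded solution $g(|x|)e_+$, a resonance effect reminiscent of Wigner-von Neumann potentials. Nevertheless $L$ is similar to $P$.

\begin{proposition}\label{p:sim}
For small $\eta$ there is a bounded invertible operator $\Omega$ such that $L=\Omega P\Omega^{-1}$ and $\|\Omega^{-1}\Lambda^{-1}\Omega-1\|\le1/4$. Moreover, there is a unitary group $V_t$ with $\|\e^{\ii tx}\Omega-\Omega V_t\|\le C\omega(|t|)$ for $0<|t|\le1$.
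\end{proposition}

\begin{proof}
For $f=(f_1,f_2)$ write $f[x,a]=(f_1(x+a),f_2(x-a))$. Given $|x|=r_0<r_1<\dots<r_j$, define $\ell_0=r_0$ and $\ell_i=2r_i-\ell_{i-1}$, so that $0\le\ell_i\le2r_i$. Set $(\Omega_0f)(x)=f[x,\eta|x|]$ and, for $j\ge1$,
\[
(\Omega_jf)(x)=(-\sigma_1)^j\int_{|x|<r_1<\dots<r_j}q(r_1)\cdots q(r_j)\,f[x,\eta\ell_j]\,dr_1\cdots dr_j .
\]
The operator $\Omega_0$ is invertible and $\Omega_0^*\Lambda\Omega_0=1$.

\emph{Step 1: norm bounds.} We take absolute values, bound $q(r)$ by $\delta/r$, and substitute $r_i=|x|\theta_i$, $\ell_i=|x|\Theta_i$. For $\Theta\ge0$ the map $f\mapsto f[x,\eta\Theta|x|]$ has norm at most $\sqrt2\,|1-\eta\Theta|^{-1/2}$. By Minkowski's inequality,
\[
\|\Omega_j\|\le\sqrt2\,\delta^j\int_{1=\theta_0<\theta_1<\dots<\theta_j}|1-\eta\Theta_j|^{-1/2}\,\frac{d\theta_1}{\theta_1}\cdots\frac{d\theta_j}{\theta_j}.
\]
Fix $\gamma\in\,]\delta,1/2[$. We have $1-\eta\Theta_j=a-2\eta\theta_j$ with $a=1+\eta\Theta_{j-1}\ge1$. So the integral over $\theta_j$ is at most
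\[
\theta_{j-1}^{-\gamma}\int_0^\infty\theta^{\gamma-1}|a-2\eta\theta|^{-1/2}d\theta
=C_\gamma a^{\gamma-1/2}(\eta\theta_{j-1})^{-\gamma}\le C_\gamma(\eta\theta_{j-1})^{-\gamma}.
\]
Each remaining integration gives a factor $1/\gamma$. Thus
\begin{equation}\label{e:Omega}
\|\Omega_j\|\le C\eta^{-\gamma}(\delta/\gamma)^j,
\end{equation}
with $C$ independent of $\eta$. The series $\Omega(\tau)=\sum_j\tau^j\Omega_j$ has radius of convergence greater than $1$. We set $\Omega=\Omega(1)$.

\emph{Step 2: two identities.} We claim that for $\tau\in[-1,1]$ the operator $\Omega(\tau)$ maps $H^1$ into $H^1$, and
\begin{equation}\label{e:inter}
(P+\ii\tau B)\Omega(\tau)=\Lambda\Omega(\tau)P\ \text{ on }H^1,\qquad\Omega(-\tau)^*\Lambda\Omega(\tau)=1 .
\end{equation}
Replace $q$ by $q\one_{[0,N]}$ and let $N\to\infty$. Then $B$ converges in norm, and $\Omega(\tau)$ converges strongly by Step 1 and dominated convergence. So we may assume that $q$ is supported in $[0,N]$.

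For $k\in\R$ let $Y(k,r)$ be the Jost solution of $\partial_rY=(\ii k\sigma_3+\tau q\sigma_1)Y$, equal to $\e^{\ii kr\sigma_3}$ for $r\ge N$. Its Volterra series is
\[
Y(k,r_0)=\sum_{j\ge0}(-\tau\sigma_1)^j\int_{r_0<r_1<\dots<r_j}q(r_1)\cdots q(r_j)\,\e^{\ii k\ell_j\sigma_3}\,dr_1\cdots dr_j .
\]
Hence, for a Schwartz function $f=\int\e^{\ii\lambda x}\hat f(\lambda)\,d\lambda$,
\[
(\Omega(\tau)f)(x)=\int\e^{\ii\lambda x}Y(\eta\lambda,|x|)\hat f(\lambda)\,d\lambda .
\]
The matrix $w=\e^{\ii\lambda x}Y(\eta\lambda,|x|)$ solves $(P+\ii\tau B)w=\lambda\Lambda w$. This gives the first identity for Schwartz functions, hence on $H^1$ by closedness.

The first identity, for $\tau$ and $-\tau$, shows that $M=\Omega(-\tau)^*\Lambda\Omega(\tau)$ commutes with $P$, hence with translations. If $f$ vanishes on $[-2N,2N]$, then $\Omega(\pm\tau)f=\Omega_0f$. Translating two compactly supported functions $f,\tilde f$ far away, we get $(\tilde f|Mf)=(\tilde f|f)$. Thus $M=1$.

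\emph{Step 3: invertibility.} For small $\tau$ the operator $\Omega(\tau)$ is invertible, so $\Omega(\tau)\Omega(-\tau)^*\Lambda=1$. By analyticity this holds for all $\tau\in[-1,1]$. Hence $\Omega$ is invertible, with $\Omega^{-1}=\Omega(-1)^*\Lambda$.

By \eqref{e:inter}, $L$ extends $\Omega P\Omega^{-1}$. It is a bounded perturbation of $\Lambda^{-1}P$, which is selfadjoint for $(\cdot|\Lambda\,\cdot)$. So the two operators have a common resolvent point, and they are equal. By \eqref{e:Omega},
\[
\|\Omega^{-1}\Lambda^{-1}\Omega-1\|\le2\eta\|\Omega\|\|\Omega^{-1}\|\le C\eta^{1-2\gamma},
\]
which is at most $1/4$ for small $\eta$.

\emph{Step 4: modulus of continuity.} Let $a_\pm$ be the inverse of the map $x\mapsto x\pm\eta|x|$, and let $V_t$ be multiplication by $\operatorname{diag}(\e^{\ii ta_+},\e^{\ii ta_-})$. Then $\e^{\ii tx}\Omega_0=\Omega_0V_t$. For $j\ge1$, the operator $\e^{\ii tx}\Omega_j-\Omega_jV_t$ is obtained by inserting the factors $\e^{\ii tx}-\e^{\ii ta_\pm(x\pm\eta\ell_j)}$ in the two components of $f[x,\eta\ell_j]$. They are bounded by $5\min(1,r_j|t|)$. By \eqref{e:gauge}, $q(r_j)\min(1,r_j|t|)\le\omega(|t|)\delta/r_j$. So Step 1 applies with an additional factor $5\omega(|t|)$.
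\end{proof}

We fix such an $\eta$ and write $r_\mu=(L-\ii\mu)^{-1}$ for $\mu>0$. If $f$ has compact support, then $w=r_\mu f$ is the solution of
\begin{equation}\label{e:ode}
w'=Bw-\mu\Lambda w+\ii\Lambda f,\qquad w=0\text{ near }-\infty .
\end{equation}
Indeed, this solution decays exponentially at $+\infty$ because $B(x)\to0$. As $\mu\downarrow0$, it converges locally uniformly to the solution of \eqref{e:ode} with $\mu=0$.

\subsection{Optimality of the weights}
We prove part (1) of Thm.~\ref{th:counter}. Take $H=P$ and $W_t=\Omega^{-1}\e^{\ii tx}\Omega$. Then $\|W_t-V_t\|\le C\omega(|t|)$, hence $\omega_A\le C\omega$. Moreover
\[
W_{-t}HW_t=H+t\,\Omega^{-1}\Lambda^{-1}\Omega,
\]
so $H\in C^\infty(A)$ and $\|H'-1\|\le1/4$.

Let $f=-\ii\Lambda^{-1}\one_{[0,1]}e_+$ and $\phi_N=\one_{[N,2N]}e_+$ for $N\ge1$. Set $u=\Omega^{-1}f$ and $v_N=\Omega^*\phi_N$. Then $u\in\Dom A$, and $\|v_N\|_{\cH_{s,1}(A^*)}\le CN^{s+1/2}$ for $0<s<1$. For $\mu=0$ the solution of \eqref{e:ode} equals $g(x)e_+$ on $[1,\infty[$. Therefore
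\[
\lim_{\mu\downarrow0}(v_N|R(\ii\mu)u)=\lim_{\mu\downarrow0}(\phi_N|r_\mu f)\ge2Ng(N).
\]
Thus \eqref{e:lap} would imply $g(N)\le CN^{s-1/2}$. This is false for $s=1/2$, and for all $s<1/2+\delta$ if $\omega=1$. \qed

\subsection{Optimality of the regularity of $H$}
We prove part (2) by coupling two copies of $L$. Fix $0\le\chi\in C_0^\infty(]-2,-1[)$ with $\int\chi=1$, and a real $\chi_1\in C_0^\infty(]-1,1[)$ equal to $1$ on $[-\frac12,\frac12]$. For $N=2,4,8,\dots$ set
\[
\alpha_N=-\frac{\ii}{N}\chi\Big(\frac xN\Big)e_-,\qquad
\beta_N=\chi_1\Big(\frac xN\Big)\frac{g(N)}{g(|x|)}e_+,\qquad
X_Nf=(\beta_N|\Lambda f)\,\alpha_N .
\]
We have $|\beta_N(x)|\le C(N/|x|)^\delta$ and $(P-\ii B)\big(g(|x|)^{-1}e_+\big)=0$. Hence
\[
\|\alpha_N\|+N\|L\alpha_N\|\le CN^{-1/2},\qquad\|\beta_N\|+N\|(P-\ii B)\beta_N\|\le CN^{1/2}.
\]
It follows that $\|X_N\|\le C$ and $\|LX_N\|+\|X_NL\|\le C/N$.

Let $\kappa_N=\omega(1/N)g(N)^{-2}$. Since $\kappa_N\le C\int_N^{2N}g'g^{-3}\,dr$, we have $\sum_N\kappa_N<\infty$. For small $\tau>0$ set $X=\tau\sum_N\kappa_NX_N$. This operator maps $L^2$ into $H^1$, and $K=LX-XL$ is bounded. On $L^2(\R;\C^4)$ define
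\[
\hat\Omega=\begin{pmatrix}1&-X\\0&1\end{pmatrix}\begin{pmatrix}\Omega&0\\0&\Omega\end{pmatrix},
\qquad\text{so that}\qquad
\hat L:=\hat\Omega P\hat\Omega^{-1}=\begin{pmatrix}L&K\\0&L\end{pmatrix}.
\]
We take $H=P$ and $W_t=\hat\Omega^{-1}\e^{\ii tx}\hat\Omega$.

\emph{The bound on $\omega_A$.} The $\alpha_N$ have disjoint supports. By \eqref{e:gauge}, the integral kernel of $[\e^{\ii tx},X]$ is bounded by $C\omega(|t|)\,|x|^{\delta-1}|y|^{-\delta}\one_{\{|y|\le|x|\}}$. Since $\delta<1/2$, Hardy's inequality gives $\|[\e^{\ii tx},X]\|\le C\omega(|t|)$. With Prop.~\ref{p:sim} we get $\|W_t-V_t\oplus V_t\|\le C\omega(|t|)$, hence $\omega_A\le C\omega$.

\emph{Regularity and Mourre estimate.} The kernel of $LX_N-X_NL$ is supported in $[-2N,2N]^2$. So, with respect to the group $\e^{\ii tx}$,
\[
\omega_2(K,\ve)\le C\sum_N\kappa_NN^{-1}\min(1,N^2\ve^2).
\]
Thus $K\in\cC^{1,1}(x)$. If $\omega=1$, then $\kappa_N=N^{-2\delta}$ and $K\in C^{1+2\delta}(x)$. The resolvent $(\hat L-\ii\mu)^{-1}$ has diagonal entries $r_\mu\in C^\infty(x)$ and upper right entry
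\[
-r_\mu Kr_\mu=r_\mu X-Xr_\mu .
\]
So $H$ has the stated regularity. As $\tau\to0$, the operator $H'$ tends in norm to the direct sum of two copies of $\Omega^{-1}\Lambda^{-1}\Omega$. Hence $\|H'-1\|\le1/2$ for small $\tau$.

\emph{Divergence.} Let $f=\Lambda^{-1}\one_{[0,1]}e_+$ and $\phi=\one_{[-1,0]}e_-$. The vectors $u=\hat\Omega^{-1}(0\oplus f)$ and $v=\hat\Omega^*(\phi\oplus0)$ are smooth for $A$ and $A^*$ respectively. Since $(\phi|\alpha_N)=0$ and $(\beta_N|\Lambda f)=2g(N)$,
\[
(v|R(\ii\mu)u)=(\phi|r_\mu Xf)=2\tau\sum_N\kappa_Ng(N)\,(\phi|r_\mu\alpha_N).
\]
By \eqref{e:ode}, the function $y=\sigma_3r_\mu\alpha_N$ vanishes near $-\infty$ and satisfies, for $x<0$,
\[
y'=q(|x|)\sigma_1y-\mu\Lambda y+N^{-1}\chi(x/N)\Lambda e_+ .
\]
The off-diagonal coefficients and the source are non-negative, so both components of $y$ are non-negative. Hence $(\phi|r_\mu\alpha_N)=\int_{-1}^0(y_1+y_2)\,dx\ge0$. For $\mu=0$ the sum $m=y_1+y_2$ solves $m'=q(|x|)m+2N^{-1}\chi(x/N)$, so $m\ge2g(N)$ on $[-1,0]$. By Fatou's lemma,
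\[
\liminf_{\mu\downarrow0}\,(v|R(\ii\mu)u)\ge4\tau\sum_N\kappa_Ng(N)^2=4\tau\sum_N\omega(1/N)=\infty .
\]
This completes the proof of Thm.~\ref{th:counter}. \qed

\begin{thebibliography}{GGH2}

\bibitem[ABG]{ABG} W.~O.~Amrein, A.~Boutet de Monvel, V.~Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.

\bibitem[ABC]{ABC} M.~A.~Astaburuaga, O.~Bourget, V.~H.~Cort\'es, Commutation relations for unitary operators I, J. Funct. Anal. 268 (2015), 2188--2230.

\bibitem[BGS]{BGS} A.~Boutet de Monvel, V.~Georgescu, J.~Sahbani, Boundary values of regular resolvent families, Helv. Phys. Acta 71 (1998); mp\_arc 96-506.

\bibitem[FRT]{FRT} C.~Fern\'andez, S.~Richard, R.~Tiedra de Aldecoa, Commutator methods for unitary operators, J. Spectr. Theory 3 (2013), 271--292.

\bibitem[GGH]{GGH} V.~Georgescu, C.~G\'erard, D.~H\"afner, Boundary values of resolvents of self-adjoint operators in Krein spaces, J. Funct. Anal. 265 (2013), 3245--3304; arXiv:1211.0791.

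\bibitem[GGH2]{GGH2} V.~Georgescu, C.~G\'erard, D.~H\"afner, Resolvent and propagation estimates for Klein-Gordon equations with non-positive energy, J. Spectr. Theory 5 (2015), 113--192.

\bibitem[GGM]{GGM} V.~Georgescu, C.~G\'erard, J.~S.~M{\o}ller, Commutators, $C_0$-semigroups and resolvent estimates, J. Funct. Anal. 216 (2004), 303--361.

\bibitem[K]{K} J.~Kruse, Resolvent boundary values and higher-order regularity estimates for unitary and self-adjoint operators, arXiv:2611.35401 (2026).

\bibitem[LMM]{LMM} H.~Langer, A.~Markus, V.~Matsaev, Locally definite operators in indefinite inner product spaces, Math. Ann. 308 (1997), 405--424.

\bibitem[M]{M} E.~Mourre, Absence of singular continuous spectrum for certain selfadjoint operators, Comm. Math. Phys. 78 (1981), 391--408.

\bibitem[PSS]{PSS} P.~Perry, I.~M.~Sigal, B.~Simon, Spectral analysis of $N$-body Schr\"odinger operators, Ann. of Math. 114 (1981), 519--567.

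\bibitem[S]{S} J.~Sahbani, The conjugate operator method for locally regular Hamiltonians, J. Operator Theory 38 (1997), 297--322.

\bibitem[W]{W} H.~Whitney, On functions with bounded $n$th differences, J. Math. Pures Appl. 36 (1957), 67--95.

\end{thebibliography}

\end{document}
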